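\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\let\ve=\varepsilon

\title{Large prime factors of sums from dense sets -- The sharp constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $A_1,\dots,A_k$ be subsets of $\{1,\dots,N\}$ of positive density,
  and let $T$ be the geometric mean of their cardinalities. For every
  $k\ge3$, we prove that some sum $a_1+\dots+a_k$ has a prime factor
  larger than $(k-o(1))T$. The constant $k$ is best possible. The same
  holds for $k=2$ when $A_1=A_2$. For two different sets it is false: the
  best constant is positive, but at most $\pi/\sqrt3$. The proofs transfer
  the question to an extremal problem on least common multiples, which we
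  treat one prime at a time.
\end{abstract}

\maketitle

\section{An overview of the results}

P.~Erd\H{o}s \& P.~Tur\'an showed in \cite{ET} that the pairwise sums of a
large set of positive integers cannot all be built from a few primes. When
the summands come from dense sets, one may ask exactly how large a prime
has to appear. We write $P(n)$ for the greatest prime factor of $n$. Given
finite sets $A_1,\dots,A_k$ of positive integers, we put
\[
  P(A_1,\dots,A_k)=\max_{a_m\in A_m}P(a_1+\dots+a_k),\qquad
  T=(|A_1|\cdots|A_k|)^{1/k}.
\]

\begin{defi}\label{defck}
  For $k\ge2$, let $c_k$ be the supremum of the numbers $c$ with the
  following property. For every $\delta>0$ and every large enough $N$, all
  sets $A_1,\dots,A_k\subset[1,N]$ with $|A_m|\ge\delta N$ satisfy
  $P(A_1,\dots,A_k)\ge cT$.
\end{defi}
\noindent
Taking $A_m=\{1,\dots,n\}$ gives $c_k\le k$. The problem is to decide
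whether intervals are the worst case.

\subsubsection*{Earlier work}
A.~Balog \& A.~S\'ark\"ozy proved in \cite{BS} that
$P(A_1,A_2)>T/(16\log N)$ when $T>10\sqrt N\log N$. A.~S\'ark\"ozy \&
C.~L.~Stewart took up the comparison with $T$ for every $k$ in \cite{SS1}.
There they also showed that $P(A_1,\dots,A_k)>N$ as soon as
$\sum|A_m|>(1+\ve)N$. In \cite{SS2} they obtained
\begin{equation}\label{SSbound}
  P(A_1,A_2)\gg \frac{T}{\log\rho\,\log\log\rho},\qquad \rho=3N/T,
\end{equation}
for $T>N^{5/6+\ve}$, and they returned to $k\ge3$ in \cite{SS4}. The
elementary method of I.~Z.~Ruzsa in \cite{Ruzsa} yields the constant $2/e$
for two dense sets of equal size. The subject is surveyed in
\cite{Stewart}.

Our account of \cite{SS2,SS4,Ruzsa} is from memory. So is our recollection
that S\'ark\"ozy and Stewart expected intervals to give the right constant
for two sets. No proof below depends on these points.

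\subsubsection*{Three summands or more}
\begin{thm}\label{ThmA}
  Let $k\ge3$ and $\delta,\ve\in(0,1)$. There are $N_0$ and $\kappa>0$ with
  the following property. If $N\ge N_0$ and $A_1,\dots,A_k\subset[1,N]$
  satisfy $|A_m|\ge\delta N$, then
  \[
    P(a_1+\dots+a_k)>(k-\ve)T
  \]
  for at least $\kappa N^k/\log N$ tuples in $A_1\times\dots\times A_k$.
  In particular, $c_k=k$.
\end{thm}
\noindent
The sets need not be equal, nor of equal size. Nothing is assumed about
their distribution in residue classes.

\subsubsection*{A set added to itself}
\begin{thm}\label{ThmB}
  The conclusion of Theorem~\ref{ThmA} on the number of tuples also holds
  for $k=2$ when $A_1=A_2$. Thus $P(A,A)\ge(2-o(1))|A|$ when
  $A\subset[1,N]$ and $|A|\ge\delta N$.
\end{thm}
\noindent
Since there are far more than $N$ such pairs, the two summands may be taken
distinct.

\subsubsection*{Two different sets}
\begin{thm}\label{ThmC}
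  We have $0<c_2\le\pi/\sqrt3=1.813\ldots$
\end{thm}
\noindent
So for dense sets the denominator in \eqref{SSbound} may be replaced by an
absolute constant, but intervals are not extremal.

\subsubsection*{The local problem}
We write $[d_1,\dots,d_k]$ for the least common multiple.
\begin{defi}\label{defprofile}
  A \emph{profile} is a finitely supported function
  $\tau:\{1,2,\dots\}\to[0,\infty)$ such that $\tau(d')\le\tau(d)$ whenever
  $d\mid d'$. Its \emph{mass} is $|\tau|=\sum_d\varphi(d)\tau(d)$. A tuple
  of profiles $(\tau_1,\dots,\tau_k)$ is \emph{$D$-admissible} if
  \[
    \tau_1(d_1)+\dots+\tau_k(d_k)\le \frac{D}{[d_1,\dots,d_k]}
  \]
  whenever all the terms on the left are positive.
\end{defi}
\noindent
Part~\ref{PartT} reduces our three theorems to the following one, which is
proved in Part~\ref{PartL}.
\begin{thm}\label{ThmL}
  Let $(\tau_1,\dots,\tau_k)$ be $D$-admissible.
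  \begin{enumerate}
  \item[(a)] If $k\ge3$, then $|\tau_1|\cdots|\tau_k|\le(D/k)^k$.
  \item[(b)] If $k=2$ and $\tau_1=\tau_2$, then $|\tau_1|\le D/2$.
  \item[(c)] If $k=2$, then $|\tau_1||\tau_2|\le MD^2$ for an absolute
    constant $M$.
  \end{enumerate}
\end{thm}
\noindent
The reduction loses nothing: we shall see that $c_2=M^{-1/2}$ for the least
possible $M$.

\subsubsection*{Borrowed ideas}
Lemma~\ref{primes} is the uniformity of the primes in a progression whose
modulus contains all small primes, as used by B.~Green in \cite{Green}.
Lemma~\ref{compress} is a compression argument of a classical kind;
K.~Matom\"aki uses compressions for sumsets modulo an integer in
\cite{Matomaki}. The proof of Theorem~\ref{ThmL}(c) follows a principle of
D.~Koukoulopoulos \& J.~Maynard from \cite{KM}, in the form given to it by
B.~Green \& A.~Walker in \cite{GW}: in a near-extremal configuration, each
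$p$-adic valuation concentrates on one value.

\subsubsection*{What remains open}
The density $\delta$ is fixed throughout, so we do not reach the sparse
sets covered by \eqref{SSbound}. We do not determine $c_2$. Our examples
with a constant below $2$ use sets of different sizes, and we do not know
whether $P(A,B)\ge(2-o(1))\min(|A|,|B|)$ holds for all dense $A$ and $B$.

\section{Two sets can do better than intervals}\label{Examples}

Let $A$ be the set of even integers in $[1,6n]$. Let $B$ consist of the
even integers in $[1,10n]$ and the odd integers in $[1,2n]$. The even sums
are at most $16n$ and the odd sums are at most $8n$. Hence $P(A,B)\le8n$,
while $2T=\sqrt{72}\,n$. The next lemma generalizes this example.

\begin{lem}\label{converse}
  Every $1$-admissible pair of non-zero profiles satisfies
  $c_2\le(|\tau_1||\tau_2|)^{-1/2}$.
\end{lem}
\begin{proof}
  Let $Q$ be a common multiple of the elements of both supports, and let
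  $\ord(a)$ be the additive order of $a$ modulo $Q$. For large $n$, put
  \[
    A_m=\{a\ge1: a\le nQ\,\tau_m(\ord(a))\}\subset[1,nQ].
  \]
  For each $d\mid Q$ there are $\varphi(d)$ classes of order $d$, so
  $|A_m|=n|\tau_m|+O(Q)$. If $a_m\in A_m$ has order $d_m$, then $a_1+a_2$
  is a multiple of $Q/[d_1,d_2]$ and is at most $nQ/[d_1,d_2]$. Therefore
  $P(a_1+a_2)\le\max(n,Q)$. Now let $n$ tend to infinity.
\end{proof}

Given $u\in(0,1)$, let $\tau_1$ take the value $u$ at $1$ and vanish
elsewhere, and let $\tau_2(d)=\max(0,1/d-u)$. This pair is $1$-admissible.
As $u\to0$, we have
\[
  |\tau_1||\tau_2|=u\sum_{d\le1/u}\frac{\varphi(d)}{d}
  -u^2\sum_{d\le1/u}\varphi(d)\longrightarrow
  \frac6{\pi^2}-\frac3{\pi^2}=\frac3{\pi^2}.
\]
This proves the upper bound in Theorem~\ref{ThmC}.

\part{From dense sets to profiles}\label{PartT}

This part establishes the following transference statement and deduces the
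main theorems from it.

\begin{thm}\label{transfer}
  Let $k\ge2$ and $\eta\in(0,1)$. There are $N_0$ and $\kappa>0$ with the
  following property. For $N\ge N_0$, one can attach to every
  $A\subset[1,N]$ a profile $\tau_A$ with $|\tau_A|\ge|A|-2\eta N$ in such
  a way that, if $y\ge\eta N$ and fewer than $\kappa N^k/\log N$ tuples of
  $A_1\times\dots\times A_k$ satisfy $P(a_1+\dots+a_k)>y$, then
  $(\tau_{A_1},\dots,\tau_{A_k})$ is $y$-admissible.
\end{thm}

\section{Primes in a progression}

We write $e(\theta)=e^{2\pi i\theta}$.
\begin{lem}\label{primes}
  Let $R\ge2$ be an integer, let $d$ be a multiple of $R!$, and let
  $(b,d)=1$. Put $\nu(n)=(\varphi(d)/d)\log n$ if $n$ is prime, and
  $\nu(n)=0$ otherwise. For $X$ large enough in terms of $d$, we have
  \[
    \sup_\theta\biggl|\sum_{\substack{n\le X\\ n\equiv b\ (d)}}
    (\nu(n)-1)e(n\theta)\biggr|\le\frac{2X}{Rd}.
  \]
\end{lem}
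\begin{proof}
  Put $\mathcal L=(\log X)^{20}$. Suppose first that no $\theta+j/d$ lies
  within $\mathcal L/X$ of a fraction with denominator at most
  $\mathcal L$. By Dirichlet's theorem, each $\alpha=\theta+j/d$ is then
  within $1/q^2$ of a reduced fraction with denominator
  $q\in(\mathcal L,X/\mathcal L]$. Vinogradov's estimate
  \cite[Chapter~25]{Davenport} gives
  \[
    \sum_{p\le X}e(p\alpha)\log p\ll
    \bigl(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\bigr)(\log X)^4=o(X).
  \]
  On detecting the congruence with additive characters, we see that $\nu$
  contributes $o(X)$. The constant $1$ contributes a geometric sum of size
  $O(X/\mathcal L)$, since $d\theta$ is at distance at least
  $\mathcal L/X$ from the integers.

  In the remaining case, $\theta=a/q+\beta$ with $(a,q)=1$,
  $q\le d\mathcal L$ and $|\beta|\le\mathcal L/X$. We split $n$ into
  classes modulo $[q,d]$. The Siegel--Walfisz theorem
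  \cite[Chapter~22]{Davenport} and partial summation show that our sum is
  \[
    \frac{\gamma-\gamma_0}{d}\int_0^Xe(\beta u)\,du+o(X).
  \]
  Here $\gamma_0$ is the mean of $e(ar/q)$ over the classes $r$ modulo
  $[q,d]$ with $r\equiv b\ (d)$, and $\gamma$ is the mean over those of
  them that are reduced. If $q\mid d$, then $\gamma=\gamma_0$.

  Otherwise $\gamma_0=0$, and $\gamma$ is a product over the prime powers
  $\ell^j$ exactly dividing $q$. The factor has modulus $1$ if
  $\ell^j\mid d$. It vanishes if $\ell\mid d$ and $\ell^j\nmid d$. It
  equals $\mu(\ell^j)/\varphi(\ell^j)$ if $\ell\nmid d$, and in that case
  $\ell>R$. Hence $|\gamma|\le1/R$.
\end{proof}

\section{Compression}

\begin{lem}\label{compress}
  Let $Q\ge1$. One can attach to each $t:\Z{Q}\to[0,\infty)$ a profile
  $t^*$ with $|t^*|\ge\sum_xt(x)$ in such a way that the following holds.
  If
  \begin{equation}\label{hyp}
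    t_1(x_1)+\dots+t_k(x_k)\le \frac{D}{\ord(x_1+\dots+x_k)}
  \end{equation}
  whenever all the terms on the left are positive, then
  $(t_1^*,\dots,t_k^*)$ is $D$-admissible.
\end{lem}
\begin{proof}
  It suffices to build functions $\tilde t$, supported on the divisors of
  $Q$, with all the required properties except monotonicity. Indeed we may
  then take $t^*(d)=\max_n\tilde t(dn)$.

  We use induction on the number of prime factors of $Q$. For $Q=1$, put
  $\tilde t(1)=t(0)$. Otherwise write $Q=p^hQ'$, where $p=P(Q)$ and
  $p\nmid Q'$, and identify $\Z{Q}$ with $\Z{p^h}\times\Z{Q'}$. For
  $x\in\Z{Q'}$, list the values $t(z,x)$ as
  $v_1\ge v_2\ge\dots\ge v_{p^h}$, and put
  \[
    t^0(x)=v_1,\qquad t^i(x)=v_{p^{i-1}+1}\quad(1\le i\le h).
  \]
  The $\varphi(p^i)$ values $v_j$ with $p^{i-1}<j\le p^i$ are at most
  $t^i(x)$. Hence
  \[
    \sum_{z,x}t(z,x)\le\sum_{0\le i\le h}\varphi(p^i)\sum_xt^i(x).
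  \]

  We claim that $(t_1^{i_1},\dots,t_k^{i_k})$ satisfies \eqref{hyp} on
  $\Z{Q'}$ with $Dp^{-i}$ in place of $D$, where $i=\max_m i_m$. Say
  $i=i_1$, and let the $x_m$ satisfy $t_m^{i_m}(x_m)>0$. For $m\ge2$,
  choose $z_m$ with $t_m(z_m,x_m)\ge t_m^{i_m}(x_m)$. If $i\ge1$, more than
  $p^{i-1}$ elements $z_1$ satisfy $t_1(z_1,x_1)\ge t_1^i(x_1)$, whereas
  only $p^{i-1}$ elements of $\Z{p^h}$ have order less than $p^i$. So we
  can choose such a $z_1$ for which $z_1+\dots+z_k$ has order at least
  $p^i$. This is trivially possible for $i=0$ as well. Applying \eqref{hyp}
  to the points $(z_m,x_m)$ proves the claim.

  We conclude by setting $\tilde t(p^id)=\widetilde{t^i}(d)$ for
  $d\mid Q'$.
\end{proof}

\section{Proof of Theorem~\ref{transfer}}

Put
\[
  R=\lceil4k/\eta\rceil,\qquad Q=(R!)^2,\qquad L=\lceil\eta N/Q\rceil,
  \qquad \kappa=\tfrac14(\eta/Q)^k.
\]
For $A\subset[1,N]$ and $x\in\Z{Q}$, define
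\[
  t_A(x)=\max\bigl(0,\ \#\{a\in A:a\equiv x\ (Q)\}-L\bigr),
\]
and let $\tau_A=t_A^*$. Then $|\tau_A|\ge|A|-QL\ge|A|-2\eta N$ for large
$N$. By Lemma~\ref{compress}, it is enough to prove \eqref{hyp} for
$t_m=t_{A_m}$ and $D=y$.

Suppose that \eqref{hyp} fails at $(x_1,\dots,x_k)$. Let $d$ be the order
of $x_1+\dots+x_k$, and let $g=Q/d$. Let $B_m$ consist of the $L$ largest
elements of $A_m$ in the class $x_m$. Each of them has at least $t_m(x_m)$
smaller positive integers in its class, so it exceeds $Qt_m(x_m)$. Every
sum $s=u_1+\dots+u_k$ with $u_m\in B_m$ therefore satisfies
\[
  gy=Qy/d<s\le kN.
\]
It follows that $g<k/\eta\le R$, so that $R!$ divides $d$. Moreover $s/g$
is an integer in $(y,X]$, where $X=kN/g$, and it lies in a fixed reduced
class $b$ modulo $d$.

With $\nu$ as in Lemma~\ref{primes}, we have
\[
  \sum_{u_m\in B_m}\bigl(\nu(s/g)-1\bigr)
  =\int_0^1\sum_{\substack{n\le X\\ n\equiv b\ (d)}}(\nu(n)-1)e(-gn\theta)
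  \prod_{m=1}^k\sum_{u\in B_m}e(u\theta)\,d\theta .
\]
For large $N$, the sum over $n$ is at most $2kN/(RQ)\le L/2$ in modulus. By
Cauchy's inequality and Parseval's identity, the modulus of the product has
integral at most $L^{k-1}$. Hence $\sum\nu(s/g)\ge L^k/2$. So $s/g$ is a
prime, necessarily larger than $y$, for at least
\[
  \frac{L^k}{2\log(kN)}\ge\frac{\kappa N^k}{\log N}
\]
tuples. This contradicts the hypothesis. \qed

\section{Proof of Theorems~\ref{ThmA}, \ref{ThmB} and~\ref{ThmC}}

We assume Theorem~\ref{ThmL}. Let $c$ be $k$, $2$ or $M^{-1/2}$ in the
settings of the three theorems respectively. Given $0<c'<c$, choose
$\eta\in(0,1)$ with $\eta\le c'\delta$ and $c(1-2\eta/\delta)>c'$. Put
$y=c'T$, so that $y\ge\eta N$.

Suppose that fewer than $\kappa N^k/\log N$ tuples satisfy
$P(a_1+\dots+a_k)>y$. By Theorem~\ref{transfer}, the profiles $\tau_{A_m}$
form a $y$-admissible tuple, and $|\tau_{A_m}|\ge(1-2\eta/\delta)|A_m|$.
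Equal sets give equal profiles. Theorem~\ref{ThmL} then yields
\[
  c(1-2\eta/\delta)T\le c\prod_m|\tau_{A_m}|^{1/k}\le y=c'T,
\]
which is a contradiction. This proves Theorems~\ref{ThmA} and~\ref{ThmB},
as well as $c_2\ge M^{-1/2}$. Lemma~\ref{converse} gives the reverse
inequality when $M$ is least possible, and $c_2\le\pi/\sqrt3$ was proved in
Section~\ref{Examples}. \qed

\part{Inequalities for profiles}\label{PartL}

By homogeneity we may take $D=1$, and we may assume that no profile of the
given tuple is zero. We say that a prime \emph{occurs} in a tuple if it
divides an element of one of the supports. We shall use the following
remark repeatedly: deleting a non-zero profile from a $D$-admissible tuple
leaves a $D$-admissible tuple. To see this, evaluate the deleted profile
at~$1$.

\section{Equal profiles. Proof of Theorem~\ref{ThmL}(b)}

Let $(\tau,\tau)$ be $1$-admissible. For each reduced fraction
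$a/d\in\mathbb R/\mathbb Z$ with $\tau(d)>0$, take the open arc with centre
$a/d$ and radius $\tau(d)\le1/2$. Two distinct centres with denominators
$d$ and $d'$ are at distance at least $1/[d,d']\ge\tau(d)+\tau(d')$. So the
arcs are disjoint, and their total length $2|\tau|$ is at most~$1$. \qed

\section{The prime $2$}

\begin{lem}\label{two}
  Let $k\ge2$, and let $(\tau_1,\dots,\tau_k)$ be a $1$-admissible tuple of
  non-zero profiles in which no odd prime occurs. Then
  \begin{equation}\label{932}
    |\tau_m|\sum_{n\ne m}|\tau_n|\le\frac9{32}\qquad(1\le m\le k).
  \end{equation}
  If $k\ge3$, we also have $|\tau_1|\cdots|\tau_k|\le k^{-k}$.
\end{lem}
\begin{proof}
  Put $f_{m,i}=\tau_m(2^i)$, and let $J_m$ be the largest $i$ with
  $f_{m,i}>0$. We may assume that $J_1\ge J_2\ge\dots\ge J_k$. Put
  $I=J_2$, $L=J_1-I$ and $S=\sum_{m\ge2}|\tau_m|$. We first show that
  \begin{equation}\label{common}
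    \sum_{m=1}^k\sum_{i\le I}\varphi(2^i)f_{m,i}\le1.
  \end{equation}
  For $I=0$ this is the admissibility condition at $(1,\dots,1)$. For
  $I\ge1$, the left-hand side is at most $2^{I-1}\sum_m(f_{m,0}+f_{m,I})$.
  Adding the conditions at $(2^I,1,1,\dots)$ and at $(1,2^I,1,\dots)$, and
  using $f_{m,I}\le f_{m,0}$ for $m\ge3$, we get
  $\sum_m(f_{m,0}+f_{m,I})\le2^{1-I}$. This proves \eqref{common}.

  Next, $S\le2^I\sum_{m\ge2}f_{m,0}$. For $I<j\le J_1$, the condition at
  $(2^j,1,\dots,1)$ therefore gives
  \[
    0<\varphi(2^j)f_{1,j}\le\tfrac12-2^{j-I-1}S.
  \]
  On adding these inequalities to \eqref{common}, we obtain
  \begin{equation}\label{line}
    |\tau_1|+2^LS\le1+L/2,\qquad S\le2^{-L}.
  \end{equation}
  Let $u$ and $v$ be the two factors on the left of \eqref{932}, with $u$
  the one that involves $\tau_1$. Then $u+2^Lv\le|\tau_1|+2^LS$. Hence
  $uv\le(1+L/2)^22^{-L-2}$, and this quantity is largest at $L=1$, where it
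  equals $9/32$.

  Now let $k\ge3$. If $L=0$, the last assertion follows from \eqref{line}
  and the inequality of arithmetic and geometric means. If $L\ge1$, then
  $S\le1/2$, and
  \[
    k^k\prod_m|\tau_m|\le k^k|\tau_1|\Bigl(\frac S{k-1}\Bigr)^{k-1}
    \le\frac9{32}\,2^{2-k}k\Bigl(1+\frac1{k-1}\Bigr)^{k-1}.
  \]
  The right-hand side is $243/256$ for $k=3$, and it is at most $9e/32<1$
  for $k\ge4$.
\end{proof}

\section{Adding one prime}

Fix a prime $p$. The \emph{slices} of a profile $\tau$ are the profiles
defined for $i\ge0$ by
\[
  \tau^{(i)}(d)=\tau(p^id)\ \text{ if }p\nmid d,\qquad
  \tau^{(i)}(d)=0\ \text{ if }p\mid d.
\]
They decrease with $i$, and $|\tau|=\sum_i\varphi(p^i)|\tau^{(i)}|$. If
$(\tau_1,\dots,\tau_k)$ is $1$-admissible, then
\begin{equation}\label{slices}
  \bigl(\tau_1^{(i_1)},\dots,\tau_k^{(i_k)}\bigr)
  \quad\text{is $p^{-\max_m i_m}$-admissible.}
\end{equation}
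From now on we write $f_{m,i}=|\tau_m^{(i)}|$, and
\[
  Z_p(u)=1+\frac{p-1}{p^u-p}\qquad(u\ge2).
\]
The function $Z_p$ is decreasing, and $Z_p(2)=1+1/p$.

\begin{lem}\label{lift}
  Let $w_1,\dots,w_k\in(0,1/2]$ have sum $1$, and let
  $\tau_1,\dots,\tau_k$ be non-zero profiles. Assume that
  $\prod_mf_{m,i_m}^{w_m}\le Cp^{-\max_m i_m}$ for all $i_1,\dots,i_k$.
  Define $\lambda\ge0$ by $\prod_mf_{m,0}^{w_m}=Cp^{-\lambda}$. Then
  \begin{equation}\label{tails}
    f_{m,i}\le f_{m,0}\min\bigl(1,p^{(\lambda-i)/w_m}\bigr),\qquad
    |\tau_m|\le Z_p(1/w_m)\,p^\lambda f_{m,0}.
  \end{equation}
  In particular, $\prod_m|\tau_m|^{w_m}\le C\prod_mZ_p(1/w_m)^{w_m}$.
\end{lem}
\begin{proof}
  Taking $i_m=i$ and all the other indices equal to $0$ gives the first
  inequality. With $u=1/w_m$, we deduce that
  $|\tau_m|\le p^\lambda f_{m,0}H(\lambda)$, where, for
  $j\le\lambda\le j+1$,
  \[
    H(\lambda)=p^{j-\lambda}+p^{(u-1)\lambda}\sum_{i>j}\varphi(p^i)p^{-iu}.
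  \]
  This function is convex on $[j,j+1]$, and it equals $Z_p(u)$ at both
  ends.
\end{proof}

\begin{lem}\label{rough}
  Let $k\ge2$, and let $(\tau_1,\dots,\tau_k)$ be a $1$-admissible tuple of
  non-zero profiles. Let $\Pi$ be the product of $1+1/\ell$ over a finite
  set of odd primes $\ell$ that contains every odd prime occurring in the
  tuple. Put $\sigma=(k-1)(|\tau_2|\cdots|\tau_k|)^{1/(k-1)}$. Then
  \[
    |\tau_1||\tau_2|\le\tfrac9{32}\Pi^2\quad\text{if }k=2,\qquad\qquad
    |\tau_1|\,\sigma\le\tfrac3{10}\Pi\quad\text{if }k\ge3.
  \]
\end{lem}
\begin{proof}
  We prove that $|\tau_1|\sigma\le\frac9{32}\prod_\ell Z_\ell(2)Z_\ell(2k-2)$
  by induction on the number of primes $\ell$. When there are none, this
  follows from \eqref{932}, because $\sigma\le\sum_{m\ge2}|\tau_m|$. The
  inductive step is Lemma~\ref{lift} with $w_1=1/2$ and
  $w_2=\dots=w_k=1/(2k-2)$; its hypothesis comes from \eqref{slices} and
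  the induction hypothesis. For $k\ge3$ we then use
  $Z_\ell(2k-2)\le Z_\ell(4)$ and Lemma~\ref{aux2}.
\end{proof}

\section{Three profiles or more. Proof of Theorem~\ref{ThmL}(a)}

The bounds of Lemma~\ref{rough} lose a factor that grows slowly with the
primes involved. However, when the largest prime $p$ occurs in one profile,
it restricts the other profiles by a factor $p$. With three profiles or
more, this gain outweighs the loss.

We use induction on $k$ and, for fixed $k$, on the largest prime $p$ that
occurs. By Lemma~\ref{two} we may assume that there is such a prime and
that $p\ge3$. Put
\[
  \Pi=\prod_{\substack{2<\ell<p\\ \ell\text{ prime}}}\Bigl(1+\frac1\ell\Bigr),
  \qquad \Pi^+=\Bigl(1+\frac1p\Bigr)\Pi .
\]
Lemma~\ref{aux1} tells us that
\begin{equation}\label{Pi}
  \Pi^+\le\Pi\,\Pi^+\le4p/9,\qquad \Pi\le p/3.
\end{equation}
Let $J\ge1$ be the largest integer for which some $f_{m,J}$ is positive.
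We may assume that $f_{1,J}>0$. Put
\[
  \beta_m=\sum_{i<J}\varphi(p^i)f_{m,i},\qquad x=k^k\beta_1\cdots\beta_k.
\]
Since $\sum_{i<J}\varphi(p^i)=p^{J-1}$, we have
\begin{equation}\label{beta}
  |\tau_m|=\beta_m+(p-1)p^{J-1}f_{m,J},\qquad
  p^{J-1}f_{m,J}\le\beta_m\le p^{J-1}f_{m,0}.
\end{equation}

\subsubsection*{The gain of a factor $p$}
Suppose that $f_{m,J}>0$. By \eqref{slices}, the slice $\tau_m^{(J)}$ and
the slices $\tau_n^{(0)}$ for $n\ne m$ form a $p^{-J}$-admissible tuple.
Delete $\tau_m^{(J)}$ from it. To the remaining $k-1$ profiles we apply the
induction hypothesis if $k\ge4$, and Lemma~\ref{rough} if $k=3$. By
\eqref{beta}, we obtain
\begin{equation}\label{gain}
  \prod_{n\ne m}\beta_n\le
  \begin{cases}
    \bigl((k-1)p\bigr)^{1-k}&\text{if }k\ge4,\\[2pt]
    \frac9{32}\,\Pi^2p^{-2}&\text{if }k=3.
  \end{cases}
\end{equation}

\subsubsection*{When $k=3$ and only $\tau_1$ reaches level $J$}
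Here $|\tau_2|=\beta_2$ and $|\tau_3|=\beta_3$. By \eqref{gain}, the
quantity $\sigma$ of Lemma~\ref{rough} is at most $3\Pi/(2\sqrt2\,p)$. That
lemma and \eqref{Pi} give
\[
  27|\tau_1||\tau_2||\tau_3|=\frac{27}4|\tau_1|\sigma^2
  \le\frac{27}4\cdot\frac{3\Pi^+}{10}\cdot\frac{3\Pi}{2\sqrt2\,p}
  \le\frac{27}{20\sqrt2}<1.
\]
This case is settled.

\subsubsection*{In all other cases, $x\le3/5$}
Suppose first that $k=3$ and, say, $f_{2,J}>0$. Then \eqref{gain} bounds
both $\beta_2\beta_3$ and $\beta_1\beta_3$. Applying Lemma~\ref{rough} to
the pair $(\tau_1,\tau_2)$ gives $\beta_1\beta_2\le\frac9{32}(\Pi^+)^2$. We
multiply these three bounds, take the square root and use \eqref{Pi}:
\[
  x\le27\Bigl(\frac9{32}\Bigr)^{3/2}\frac{\Pi^2\,\Pi^+}{p^2}
  \le4\Bigl(\frac9{32}\Bigr)^{3/2}<\frac35.
\]
Suppose next that $k\ge4$, and put
$\sigma'=(k-1)(\beta_2\cdots\beta_k)^{1/(k-1)}$. We have $\sigma'\le1/p$ by
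\eqref{gain}, and $\beta_1\sigma'\le\frac3{10}\Pi^+$ by Lemma~\ref{rough}.
Therefore
\[
  x=k\Bigl(1+\frac1{k-1}\Bigr)^{k-1}\beta_1\sigma'^{\,k-1}
  \le ek\cdot\frac3{10}\cdot\frac{4p}9\cdot p^{2-k}
  \le\frac{8e}{45}<\frac35.
\]

\subsubsection*{Restoring the top level}
Only primes smaller than $p$ occur in the slices. So the induction
hypothesis and \eqref{slices} give
$k^kf_{m,J}\prod_{n\ne m}f_{n,0}\le p^{-kJ}$ for every $m$. Combining this
with \eqref{beta}, we find that
\[
  p^{J-1}f_{m,J}/\beta_m\le\min(1,p^{-k}/x),
\]
and consequently
\[
  k^k\prod_m|\tau_m|\le x\bigl(1+(p-1)\min(1,p^{-k}/x)\bigr)^k.
\]
If $x\le p^{-k}$, the right-hand side is $xp^k\le1$. Otherwise it equals
\[
  h(x)=x\bigl(1+(p-1)p^{-k}/x\bigr)^k.
\]
The function $\log h(x)$ is convex in $\log x$, and $h(p^{-k})=1$. Since
$k(p-1)p^{-k}\le2/9$ for $p,k\ge3$, we also have
$h(3/5)\le\frac35e^{10/27}<1$. Hence $h\le1$ on $[p^{-k},3/5]$, and the
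induction is complete. \qed

\section{Two profiles. Proof of Theorem~\ref{ThmL}(c)}

Fix $Q$. Let $M_Q$ be the supremum of $|\tau_1||\tau_2|$ over the
$1$-admissible pairs supported on the divisors of $Q$. It is finite,
because both members of an admissible pair of non-zero profiles are bounded
by $1$. We have to bound $M_Q$ independently of $Q$.

Choose such a pair with $|\tau_1||\tau_2|\ge M_Q/2$. Let $d_1$ and $d_2$ be
independent random divisors of $Q$ with
\[
  \Pr(d_m=d)=\varphi(d)\tau_m(d)/|\tau_m|.
\]

\subsubsection*{The valuations concentrate}
Let $p\mid Q$, and let $v_p$ be the $p$-adic valuation. By \eqref{slices},
Lemma~\ref{lift} applies with $w_1=w_2=1/2$ and $C=\sqrt{M_Q}$. It provides
$\lambda\ge0$ such that $p^{2\lambda}f_{1,0}f_{2,0}=M_Q$ and
$|\tau_m|\le\frac32p^\lambda f_{m,0}$. Since $|\tau_1||\tau_2|\ge M_Q/2$,
it follows that $|\tau_m|\ge\frac13p^\lambda f_{m,0}$ for $m=1,2$. The
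first inequality in \eqref{tails} now gives
\[
  \Pr(v_p(d_m)\le i)\le3p^{i-\lambda}\quad(i\in\mathbb Z),\qquad
  \Pr(v_p(d_m)\ge i)\le3p^{\lambda-i}\quad(i\ge1).
\]
With $j=\lfloor\lambda\rfloor$, we get
$1\le3p^{j-\lambda}+3p^{\lambda-j-1}$. So there is $j_p\in\{j,j+1\}$ with
$p^{|\lambda-j_p|}\le6$. For $l\ge1$, we conclude that
\begin{equation}\label{conc}
  \Pr(v_p(d_m)\le j_p-l)\le18p^{-l},\qquad
  \Pr(v_p(d_m)\ge j_p+l)\le18p^{-l}.
\end{equation}

\subsubsection*{The least common multiple almost factors}
Put $G=\prod_{p\mid Q}p^{j_p}$ and $s_m=d_m/(d_m,G)$. Define $E$ by
$[d_1,d_2]=Gs_1s_2/E$. Then $E$ is a positive integer: $v_p(E)$ is the
number of $l\ge1$ for which $v_p(d_1)$ and $v_p(d_2)$ are both $\ge j_p+l$
or both $\le j_p-l$. By \eqref{conc} and independence, the expectation of
$\log E$ is at most
\[
  C_0=648\sum_p\frac{\log p}{p^2-1}.
\]
By Markov's inequality, $E\le e^{10C_0}$ with probability at least $9/10$.

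\subsubsection*{Conclusion}
Let $X_m$ be the least number with $\Pr(s_m\le X_m)\ge2/3$, so that
$\Pr(s_m\ge X_m)>1/3$. Define $U_m$ in the same way from the random
variable $s_m\tau_m(d_m)$. The conditions $s_m\le X_m$ and
$s_m\tau_m(d_m)\le U_m$ hold simultaneously with probability at least
$1/3$. Every $d$ with $d/(d,G)=s$ divides $Gs$, and
$\sum_{d\mid Gs}\varphi(d)=Gs$. Hence
\begin{equation}\label{mass}
  \tfrac13|\tau_m|\le\sum_{s\le X_m}Gs\cdot\frac{U_m}s\le GX_mU_m.
\end{equation}
The event $\{s_1\tau_1(d_1)\ge U_1,\ s_2\ge X_2\}$ has probability greater
than $1/9$, so it meets the event $\{E\le e^{10C_0}\}$. At a common point,
admissibility gives
\[
  GU_1X_2\le Gs_1s_2\,\tau_1(d_1)=E\,[d_1,d_2]\,\tau_1(d_1)\le e^{10C_0}.
\]
In the same way, $GU_2X_1\le e^{10C_0}$. By \eqref{mass}, we obtain
$M_Q\le2|\tau_1||\tau_2|\le18e^{20C_0}$. \qed

\part{Two numerical lemmas}

\begin{lem}\label{aux1}
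  Let $p$ be an odd prime, let $\Pi$ be the product of $1+1/\ell$ over the
  odd primes $\ell<p$, and let $\Pi^+=(1+1/p)\Pi$. Then
  $\Pi\,\Pi^+\le4p/9$ and $\Pi\le p/3$.
\end{lem}
\begin{proof}
  For odd $n\ge3$, put
  \[
    b(n)=\frac{n+1}{n^2}
    \prod_{\substack{3\le j<n\\ j\text{ odd}}}\Bigl(1+\frac1j\Bigr)^2.
  \]
  Then $b(3)=4/9$ and $b(n+2)/b(n)=(n+1)(n+3)/(n+2)^2<1$. Hence
  $\Pi\,\Pi^+/p\le b(p)\le4/9$. It follows that
  $\Pi^2\le\frac49p^2/(p+1)\le p^2/9$.
\end{proof}

\begin{lem}\label{aux2}
  The product of $Z_\ell(4)$ over all odd primes $\ell$ is less than
  $16/15$.
\end{lem}
\begin{proof}
  We have $Z_\ell(4)<1+\ell^{-3}$, and
  \[
    \sum_{\substack{n\ge3\\ n\text{ odd}}}n^{-3}
    \le\frac1{27}+\frac1{125}+\frac12\int_5^\infty\frac{du}{u^3}
    <0.06<\log\frac{16}{15}.\qedhere
  \]
\end{proof}

\end{document}
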